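\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{\textbf{Optimal H\"older stability at the boundary\\ for the local Calder\'on problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\textbf{Abstract.} We study the determination, at the boundary of a Lipschitz domain $\Omega\subset\R^n$, of an anisotropic conductivity $A(x,a(x))$ from a local Dirichlet-to-Neumann map. Under a $C^{k,\alpha}$ bound, Alessandrini and Gaburro, \emph{Comm.\ Partial Differential Equations 34 (2009)}, estimated the derivatives of order $k$ with a H\"older exponent which decays factorially in $k$. We prove that the derivatives of order $j\le k$ are stable with exponent $1-j/(k+\alpha)$, and that this exponent is optimal. Only the difference of the two unknowns has to be smooth, and only at the point considered. The estimate holds exactly for conductivities which are continuous at that point, and up to a power of a double logarithm for conductivities which are merely bounded and measurable. For the latter we also prove Lipschitz stability of the boundary values. All the results hold for the local Neumann-to-Dirichlet map too.\par}

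\section{Introduction.}

Let a bounded domain $\Omega\subset\R^n$ be filled with a material whose conductivity $\sigma$ is a bounded, uniformly positive, symmetric matrix field. A steady voltage $u$ generated from the boundary solves
\begin{equation}\label{eq}
\dv(\sigma\nabla u)=0\qquad\text{in }\Omega .
\end{equation}
Calder\'on's problem \cite{C} asks for information on $\sigma$ given the relation between the voltage $u|_{\partial\Omega}$ and the current $\sigma\nabla u\cdot\nu|_{\partial\Omega}$, where $\nu$ is the exterior normal. Suppose that only an open subset $\Gamma$ of $\partial\Omega$ is accessible. Applying voltages supported in $\Gamma$ and reading the currents on $\Gamma$ gives the local Dirichlet-to-Neumann (D-N) map $\Lambda^\Gamma_\sigma$. Exchanging the roles of voltage and current gives the local Neumann-to-Dirichlet (N-D) map $\mathcal N^\Gamma_\sigma$.

In the interior, the stability of this problem is no better than logarithmic \cite{A1,Ma}, and a general anisotropic conductivity can be identified at most up to a change of variables \cite{LU}. Uniqueness in this sense for smooth metrics and local data has recently been announced \cite{O1}, and so has a counterexample to uniqueness for bounded measurable scalar conductivities in dimension three \cite{O2}.

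At the boundary the problem is much better behaved. Kohn and Vogelius \cite{KV} showed that the data fix all the boundary derivatives of a smooth isotropic conductivity, and Sylvester and Uhlmann \cite{SU} proved Lipschitz stability of its boundary values. Brown \cite{B} and Nakamura and Tanuma \cite{NT} gave pointwise reconstruction formulas. Kang and Yun \cite{KY} obtained H\"older estimates for derivatives from local data; see also \cite{Ch} for the first normal derivative. More recently, boundary values have been estimated for Lipschitz isotropic conductivities on certain non-Lipschitz domains \cite{CHR}, and for matrices which are constant near a curved part of the boundary \cite{AGS}.

The work closest to ours uses the singular solutions of Alessandrini \cite{A2}. With this tool, Alessandrini and Gaburro treated conductivities $\sigma_a(x)=A(x,a(x))$ on Lipschitz domains, first with full data \cite{AG1} and then with local data \cite{AG2}. Here $A(x,t)$ is known, $D_tA$ is uniformly positive definite, and the scalar function $a$ is unknown. Let $\eps$ be the distance between the local maps of $\sigma_a$ and $\sigma_b$. For $A$ and $D_tA$ in $W^{1,p}$, $p>n$, it is shown in \cite{AG2} that $|\sigma_a-\sigma_b|\le C\eps$ on compact subsets of $\Gamma$, provided that $a$ and $b$ are continuous nearby. Under additional $W^{1,p}$ bounds on $a,b$ and $C^{k,\alpha}$ bounds on $A$ and $a-b$, the estimate given there for the derivatives is
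\begin{equation}\label{old}
|D^k(\sigma_a-\sigma_b)|\le C\eps^{\alpha\delta_k},\qquad \delta_k=\prod_{j=0}^k\frac{\alpha}{\alpha+j}.
\end{equation}
The same exponent appears in the 2026 extensions to complex admittivities by Crosse and Gaburro \cite{CG1,CG2}, and as far as we know it has not been improved.

In this paper we work with real conductivities on Lipschitz domains, and we go beyond these results in the following ways.

\smallskip
\noindent(i) We show that the derivatives of order $j\le k$ are stable with exponent $1-j/(k+\alpha)$ (Theorem \ref{sharp}, Corollary \ref{uniform}), and that no better modulus of continuity is possible (Theorem \ref{optimal}). Thus $\alpha\delta_k$ is replaced by $\alpha/(k+\alpha)$. For $k=3$ and $\alpha=1/2$, for example, $1/210$ becomes $1/7$.

\noindent(ii) For this estimate it is enough that $\sigma_a,\sigma_b$ be continuous at the boundary point under consideration and that $a-b$ have a Taylor expansion there. Moreover, $D_tA$ may be only semidefinite, even of rank one.

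\noindent(iii) When $D_tA$ is uniformly positive definite, we need no regularity in $x$ of $A$, $a$ or $b$ separately. We obtain Lipschitz stability wherever $a-b$ has an approximate limit, with a constant independent of $\Gamma$ (Theorem \ref{lip}). For the derivatives we obtain the optimal exponents up to a power of $\log\log(1/\eps)$ (Theorem \ref{rough}). We do not know whether this factor can be removed.

\noindent(iv) Each result is proved for the N-D map as well (Theorem \ref{ND}).

\smallskip
The product in \eqref{old} arises because the derivatives are estimated one after another, each step losing a power. We run such an induction on the Taylor polynomial of $a-b$ after rescaling it and \emph{normalizing it to have size one}. The losses then affect only a constant, and we get a linear estimate at every scale (Proposition \ref{scale}). The use of concentrated solutions together with the sign of the first nonvanishing transversal derivative goes back to \cite{KV}. For measurable coefficients, the singular solutions of \cite{A2} are not available. Neither are the localized potentials of \cite{Ge,HU}, since they rely on unique continuation, which can fail \cite{Mi}. We construct substitutes by a dimension count, adapted from the study of harmonic functions of polynomial growth by Colding and Minicozzi \cite{CM}, Li \cite{Li} and Kleiner \cite{Kl}.

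Section \ref{results} states the results, for the D-N map in subsection \ref{resDN} and for the N-D map in subsection \ref{resND}. In section \ref{solutions} we build the solutions which concentrate at a boundary point. Section \ref{proofs} contains the proofs of the main theorems, again divided according to the two maps.

\section{Main results.}\label{results}

Throughout, $n\ge2$ and $x=(x',x_n)\in\R^{n-1}\times\R$. We denote by $B_r(x)$ the open ball of centre $x$ and radius $r$, and $B_r=B_r(0)$. Real symmetric matrices, whose set is $Sym_n$, are ordered as quadratic forms and measured in the operator norm. We fix a bounded domain $\Omega$ as in the next definition and a nonempty relatively open set $\Gamma\subset\partial\Omega$.

\begin{definition}\label{deflip}
The domain $\Omega$ is Lipschitz with constants $L>0$ and $0<r_0\le1$ if each $x^0\in\partial\Omega$ can be sent to the origin by a rigid motion after which
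\[
\Omega\cap B_{r_0}=\{x\in B_{r_0}\,:\,x_n>f(x')\},
\]
for some $L$-Lipschitz function $f:\R^{n-1}\to\R$ with $f(0)=0$.
\end{definition}

\begin{definition}
Let $\lambda>1$ and $\mathcal E,\mathcal F>0$. The class $\mathcal M$ consists of the maps $A:\Omega\times[\lambda^{-1},\lambda]\to Sym_n$, measurable in $x$ and Lipschitz in $t$, which satisfy almost everywhere
\begin{gather}
\lambda^{-1}I\le A(x,t)\le\lambda I,\label{ell}\\
0\le D_tA(x,t)\le\mathcal E I,\qquad \tr D_tA(x,t)\ge\mathcal F.\label{weakmon}
\end{gather}
The subclass $\mathcal M^+$ is defined by the further condition
\begin{equation}\label{strongmon}
D_tA(x,t)\ge\mathcal F I .
\end{equation}
A function $a$ is \emph{admissible} if it is measurable in $\Omega$ with values in $[\lambda^{-1},\lambda]$. We then write $\sigma_a(x)=A(x,a(x))$.
\end{definition}

By Morrey's inequality, the class $\mathcal H$ of \cite{AG1,AG2} is contained in $\mathcal M^+$ for a suitable $\mathcal E$.

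\begin{definition}
For $0<\rho\le r_0$ we set
\[
\Gamma_\rho=\{x\in\Gamma\,:\,B_\rho(x)\cap\partial\Omega\subset\Gamma\},\qquad
U_\rho=\bigcup_{x\in\Gamma_\rho}B_{\rho/4}(x).
\]
\end{definition}

From now on $k\ge0$ is an integer, $0<\alpha\le1$, and
\[
s=k+\alpha .
\]
We measure smoothness at a single point, in the manner of Calder\'on and Zygmund \cite{CZ}.

\begin{definition}
Let $x^0\in\partial\Omega$ and $E>0$. We write $h\in\mathcal T^s(x^0,\rho,E)$ if $\|h\|_{L^\infty(\Omega)}\le E$ and there is a polynomial $P$ of degree at most $k$ with
\[
|h(x)-P(x)|\le E|x-x^0|^s\qquad\text{for a.e. }x\in\Omega\cap B_\rho(x^0).
\]
This polynomial is unique, and we put $D^jh(x^0)=D^jP(x^0)$ for $j\le k$.
\end{definition}

\subsection{The Dirichlet-to-Neumann map.}\label{resDN}

By a \emph{conductivity} we mean a measurable $Sym_n$-valued function $\sigma$ with $\lambda^{-1}I\le\sigma\le\lambda I$. We give $H^{1/2}(\partial\Omega)$ the norm $\|g\|=\inf\{\|v\|_{H^1(\Omega)}:v|_{\partial\Omega}=g\}$, and $H^{-1/2}(\partial\Omega)$ the dual norm. The elements of $H^{1/2}(\partial\Omega)$ with compact support in $\Gamma$ form the subspace $H^{1/2}_{co}(\Gamma)$.

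\begin{definition}
The local D-N map $\Lambda^\Gamma_\sigma:H^{1/2}_{co}(\Gamma)\to(H^{1/2}_{co}(\Gamma))^*$ is given by
\[
\langle\Lambda^\Gamma_\sigma g_1,g_2\rangle=\int_\Omega\sigma\nabla u_1\cdot\nabla u_2,
\]
where $u_i\in H^1(\Omega)$ solves \eqref{eq} and has trace $g_i$. The corresponding operator norm is $\|\cdot\|_*$.
\end{definition}

In all the statements below, $a$ and $b$ are admissible and
\begin{equation}\label{eps}
\eps=\eps(a,b)=\|\Lambda^\Gamma_{\sigma_a}-\Lambda^\Gamma_{\sigma_b}\|_* .
\end{equation}
We begin with the boundary values. Neither $\sigma_a$ nor $\sigma_b$ is required to have a trace.

\begin{theorem}[Lipschitz stability for measurable conductivities]\label{lip}
Let $A\in\mathcal M^+$ and $x^0\in\Gamma$. Suppose that, for some $\ell\in\R$,
\begin{equation}\label{aplim}
\lim_{r\to0}r^{-n}\int_{\Omega\cap B_r(x^0)}|a-b-\ell|=0 .
\end{equation}
Then $|\ell|\le C\eps$, where $C$ depends only on $n,L,\lambda,\mathcal F$. In particular, if $a-b\in BV(\Omega)$, its trace satisfies
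\[
\|a-b\|_{L^\infty(\Gamma)}\le C\eps .
\]
\end{theorem}

Since $|\sigma_a-\sigma_b|\le\mathcal E|a-b|$, this contains the Lipschitz estimates of \cite{AG2}. The next two theorems are our main results. We write $\osc_U\sigma$ for the essential supremum of $|\sigma(x)-\sigma(y)|$ over $x,y\in U$.

\begin{theorem}[Sharp H\"older stability of derivatives]\label{sharp}
There is $\eta>0$, depending only on $n,L,\lambda,\mathcal E,\mathcal F,k$, with the following property. Let $A\in\mathcal M$, $x^0\in\Gamma_\rho$ and $a-b\in\mathcal T^s(x^0,\rho,E)$. Suppose that
\begin{equation}\label{smallosc}
\osc_{\Omega\cap B_\rho(x^0)}\sigma_a\le\eta,\qquad \osc_{\Omega\cap B_\rho(x^0)}\sigma_b\le\eta .
\end{equation}
Then
\begin{equation}\label{mainest}
|D^j(a-b)(x^0)|\le C\,E^{j/s}\,\eps^{1-j/s},\qquad j=0,\dots,k,
\end{equation}
where $C$ depends only on $n,L,\lambda,\mathcal E,\mathcal F,k,\alpha,\rho$.
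\end{theorem}

If $\sigma_a$ and $\sigma_b$ are continuous at $x^0$, then \eqref{smallosc} holds for small $\rho$. To treat arbitrary conductivities we introduce
\[
\mathcal L(\tau)=\big(\log\log(e^e+\tau^{-1})\big)^{\frac1{n-1}}\quad(\tau>0),\qquad \kappa=(k+2)!\,.
\]

\begin{theorem}[H\"older stability for measurable conductivities]\label{rough}
Let $A\in\mathcal M^+$, $x^0\in\Gamma_\rho$ and $a-b\in\mathcal T^s(x^0,\rho,E)$. Then
\begin{equation}\label{roughest}
|D^j(a-b)(x^0)|\le C\,E^{j/s}\,\eps^{1-j/s}\,\mathcal L(\eps/E)^{\kappa},\qquad j=0,\dots,k,
\end{equation}
the right-hand side being $0$ when $\eps=0$. The constant $C$ depends only on $n,L,\lambda,\mathcal E,\mathcal F,k,\alpha,\rho$.
\end{theorem}

For comparison with \eqref{old} we record a uniform version of Theorem \ref{sharp}. Norms on $U_\rho$ refer to an extension of the function from $\Omega\cap U_\rho$.

\begin{corollary}[Uniform estimates]\label{uniform}
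Let $A\in\mathcal M$, and let $\sigma_a,\sigma_b$ have modulus of continuity $\omega$ in $\Omega\cap U_\rho$. Let $0\le j\le k$.

\noindent\textup{(i)} If $\|a-b\|_{C^{k,\alpha}(\overline U_\rho)}\le E$, then
\[
\|D^j(a-b)\|_{L^\infty(\Gamma_\rho)}\le C\eps^{1-\frac j{k+\alpha}} .
\]
\textup{(ii)} If $\|\sigma_a-\sigma_b\|_{C^{k,\alpha}(\overline U_\rho)}\le E$, then
\[
\|D^j(\sigma_a-\sigma_b)\|_{L^\infty(\Gamma_\rho)}\le C\eps^{1-\frac j{k+\alpha}} .
\]
Here $C$ depends only on $n,L,\lambda,\mathcal E,\mathcal F,k,\alpha,\rho,\omega,E$.
\end{corollary}

\begin{remark}
The hypotheses under which \eqref{old} is stated in \cite{AG2} make $\sigma_a,\sigma_b$ H\"older continuous, so (i) applies. For $D^k(a-b)$ the method of singular solutions gives the exponent $\delta_k$; see \cite[Section 4]{CG2}. This equals $\alpha/(k+\alpha)$ for $k=1$ and is smaller for every $k\ge2$.

If $k\ge1$ and $A$ and $a-b$ are $C^{k,\alpha}$, the hypothesis of (ii) holds when $A$ is affine in $t$, or when $b$ is $C^{k,\alpha}$ too. Some condition of this kind is needed for $D^k(\sigma_a-\sigma_b)$ to exist, as one sees by taking $A$ quadratic in $t$.
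\end{remark}

The exponents cannot be improved on any domain, even with full data.

\begin{theorem}[Optimality]\label{optimal}
Let $A\in\mathcal M$, $x^0\in\Gamma_\rho$, $E>0$ and $b\equiv1$. There are smooth admissible functions $a_\tau$, $0<\tau\le1$, with $\|a_\tau-b\|_{C^{k,\alpha}(\R^n)}\le E$ and $a_\tau-b\in\mathcal T^s(x^0,\rho,E)$, such that
\[
\|a_\tau-b\|_{L^\infty(\Omega)}+\eps(a_\tau,b)\le C\tau^s,\qquad |D^j(a_\tau-b)(x^0)|\ge c\,\tau^{s-j},\quad j=0,\dots,k,
\]
with $C,c>0$ independent of $\tau$. Hence $\eps^{1-j/s}$ cannot be replaced by $o(\eps^{1-j/s})$ in Theorem \ref{sharp} or in Corollary \ref{uniform}.
\end{theorem}

Finally, we have two results on identification for measurable conductivities.

\begin{theorem}[Uniqueness of the boundary jet]\label{uniq}
Let $A\in\mathcal M^+$ and $x^0\in\Gamma$. Suppose that, near $x^0$, the function $a-b$ is the restriction of a $C^k$ function. If $\eps=0$, then $D^j(a-b)(x^0)=0$ for all $j\le k$.
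\end{theorem}

\begin{corollary}[Analytic differences]\label{interior}
Let $A\in\mathcal M^+$, and let $\mathcal O$ be a connected open set containing $\overline\Omega$. If $a-b$ extends to a real-analytic function in $\mathcal O$ and $\eps=0$, then $a=b$ in $\Omega$. If $a-b$ belongs to a given finite-dimensional space $\mathcal W$ of such functions, then
\[
\|a-b\|_{L^\infty(\Omega)}\le C\eps,
\]
where $C$ depends only on $\Omega,\Gamma,\mathcal W,\lambda,\mathcal E,\mathcal F$.
\end{corollary}

\subsection{The Neumann-to-Dirichlet map.}\label{resND}

Let ${}_0H^{-1/2}(\Gamma)$ be the space of those $\psi\in H^{-1/2}(\partial\Omega)$ which are supported in $\overline\Gamma$ and satisfy $\langle\psi,1\rangle=0$. For such a $\psi$, the Neumann problem
\begin{equation}\label{neumann}
\int_\Omega\sigma\nabla u\cdot\nabla\phi=\langle\psi,\phi|_{\partial\Omega}\rangle\qquad\text{for all }\phi\in H^1(\Omega)
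\end{equation}
has a solution $u\in H^1(\Omega)$, unique up to constants.

\begin{definition}
The local N-D map $\mathcal N^\Gamma_\sigma:{}_0H^{-1/2}(\Gamma)\to({}_0H^{-1/2}(\Gamma))^*$ is given by
\[
\langle\mathcal N^\Gamma_\sigma\psi_1,\psi_2\rangle=\int_\Omega\sigma\nabla u_1\cdot\nabla u_2,
\]
where $u_i$ solves \eqref{neumann} with $\psi=\psi_i$. The corresponding operator norm is $\|\cdot\|_{**}$.
\end{definition}

\begin{theorem}\label{ND}
All the theorems and corollaries of subsection \ref{resDN} remain true if \eqref{eps} is replaced by
\[
\eps=\|\mathcal N^\Gamma_{\sigma_a}-\mathcal N^\Gamma_{\sigma_b}\|_{**}.
\]
\end{theorem}

\section{Solutions concentrating at a point of $\Gamma$.}\label{solutions}

Fix $x^0\in\Gamma_\rho$ and use the coordinates of Definition \ref{deflip}, so that $x^0=0$. Put
\[
z(x)=x_n-f(x'),\qquad \Phi(x)=(x',z(x)).
\]
The maps $z$, $\Phi$ and $\Phi^{-1}$ are $(1+L)$-Lipschitz, and $\Phi$ preserves volume. Let $Q_r=(-r,r)^n$ and $Q_r^+=Q_r\cap\{x_n>0\}$. With $R=\rho/(4\sqrt n(1+L))<1/4$, define
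\begin{gather*}
G=\Phi^{-1}(Q_{2R}^+),\qquad G'=\Phi^{-1}(Q_R^+),\qquad S=G\setminus\overline{G'},\\
\Sigma=\{(y',f(y'))\,:\,|y'|<R/2\}.
\end{gather*}
Then $G=\Omega\cap\Phi^{-1}(Q_{2R})\subset B_{\rho/2}$, and $\partial G\cap\partial\Omega$ is a compact subset of $\Gamma$.

Let $\sigma$ be a conductivity in $G$, and let $M:G\to Sym_n$ be measurable with
\begin{equation}\label{M}
0\le M\le\mathcal EI,\qquad \tr M\ge\mathcal F .
\end{equation}
Given an integer $N\ge1$, a point $y\in\Sigma$ and a small $\tau>0$, we look for a solution $u\in H^1(G)$ of $\dv(\sigma\nabla u)=0$ in $G$ such that
\begin{gather}
\int_G\Big(1+\frac{|x-y|}\tau\Big)^N|\nabla u|^2\le C,\label{decay}\\
\int_{G\cap\{z\ge c\tau/\mathcal K(\tau)\}}M\nabla u\cdot\nabla u\ge c,\label{depth}
\end{gather}
with $\mathcal K(\tau)\ge1$ as small as possible. The first condition confines the energy near $y$. The second keeps part of it away from the boundary. No boundary condition is required at this stage.

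In this section $C$ and $c$ denote positive constants depending at most on $n,L,\lambda,\mathcal E,\mathcal F,N$. The number $\tau_0\in(0,1/2]$ may also depend on $\rho$. We treat measurable coefficients first.

\begin{theorem}[Measurable coefficients]\label{probe1}
Assume that $M\ge\mathcal FI$. For every $y\in\Sigma$ and $0<\tau\le\tau_0$ there is a solution $u\in H^1(G)$ satisfying \eqref{decay} and \eqref{depth} with $\mathcal K=\mathcal L$.
\end{theorem}

We start by flattening the boundary. The map $\Phi_y=\Phi-\Phi(y)$ satisfies $Q_R^+\subset\Phi_y(G)\subset Q_1^+$. Define $\hat\sigma=(D\Phi\,\sigma\,D\Phi^T)\circ\Phi_y^{-1}$ on $\Phi_y(G)$, and $\hat\sigma=I$ on the rest of $Q_1^+$. This matrix has ellipticity constant $\lambda(1+L)^2$. If $u$ solves
\begin{equation}\label{flat}
\dv(\hat\sigma\nabla u)=0\qquad\text{in }Q_1^+,
\end{equation}
then $u\circ\Phi_y$ solves the original equation in $G$.

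\begin{lemma}\label{bumps}
Let $0<\tau\le1/2$ and let $K\ge1$ be an integer. There is a space $V\subset H^1(Q_1^+)$ of solutions of \eqref{flat}, of dimension $K^{n-1}$, such that each $u\in V$ has trace supported in $Q_\tau\cap\{x_n=0\}$ and satisfies
\begin{equation}\label{flatdepth}
\int_{Q_1^+\cap\{x_n>c\tau/K\}}|\nabla u|^2\ge c\int_{Q_1^+}|\nabla u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(Q_1)$ with $\varphi(0)=1$, and let $l=\tau/K$. Choose $K^{n-1}$ points $p_i\in\{x_n=0\}$ such that the cubes $p_i+Q_l$ are disjoint and lie in $Q_\tau$. For real numbers $\xi_i$ put
\[
g=\sum_i\xi_i\,\varphi\Big(\frac{x-p_i}l\Big),
\]
and let $u$ solve \eqref{flat} with $u-g\in H_0^1(Q_1^+)$. These solutions form the space $V$.

The function $\varphi(\cdot,0)$ is not constant on the base of $Q_1^+$. Hence the trace and Poincar\'e inequalities on $p_i+Q_l^+$ give $\xi_i^2l^{n-2}\le C\int_{p_i+Q_l^+}|\nabla u|^2$. In particular $\dim V=K^{n-1}$. Normalize $\|\nabla u\|_{L^2(Q_1^+)}=1$. Then, for $0<\delta<1/2$,
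\begin{equation}\label{gbounds}
l^{n-2}\sum_i\xi_i^2\le C,\qquad \int_{Q_1^+}|\nabla g|^2\le C,\qquad \int_{\{0<x_n<2\delta l\}}|\nabla g|^2\le C\delta .
\end{equation}
Since $u-g$ vanishes on $\{x_n=0\}$, its $L^2$ norm on $Q_1^+\cap\{x_n<2\delta l\}$ is at most $C\delta l$.

Let $\zeta(x_n)$ equal $1$ for $x_n\le\delta l$, equal $0$ for $x_n\ge2\delta l$, and be linear in between. Testing \eqref{flat} with $\zeta(u-g)$ gives
\[
\int\zeta\,\hat\sigma\nabla u\cdot\nabla u=\int\zeta\,\hat\sigma\nabla u\cdot\nabla g-\int(u-g)\,\hat\sigma\nabla u\cdot\nabla\zeta .
\]
Writing $Y=\int_{Q_1^+\cap\{x_n>\delta l\}}|\nabla u|^2$, we deduce $1-Y\le C\delta^{1/2}+CY^{1/2}$, with $C$ independent of $\delta$. Fixing $\delta$ so that $C\delta^{1/2}\le1/2$, we obtain $Y\ge c$.
\end{proof}

Extend each $u\in V$ by zero to the half-space $\R^n_+=\{x_n>0\}$. The extension belongs to $H^1(\R^n_+)$. For $j\ge0$ let
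\[
e_j(u)=\int_{\R^n_+\setminus Q_{2^j\tau}}|\nabla u|^2,\qquad S_j=Q^+_{2^{j+1}\tau}\setminus\overline{Q^+_{2^j\tau}} .
\]
Test \eqref{flat} with $\zeta^2u$, where now $\zeta=0$ in $Q_{2^j\tau}$, $\zeta=1$ outside $Q_{2^{j+1}\tau}$ and $|\nabla\zeta|\le(2^j\tau)^{-1}$. This gives the Caccioppoli inequality
\begin{equation}\label{cacc}
e_{j+1}(u)\le C(2^j\tau)^{-2}\int_{S_j}u^2 .
\end{equation}
As we shall see, it implies that a bounded number of linear conditions forces fast decay from one scale to the next. The following lemma shows that a bounded number of conditions also suffices across any number of scales. It is a form of the determinant argument in \cite{Li,Kl}; see also \cite{CM}.

\begin{lemma}\label{det}
Let $e_0\ge e_1\ge\dots\ge0$ be quadratic forms on a finite-dimensional real vector space, let $0<\theta<1$, and let $m\ge1$ be an integer. Suppose that, for each $j$, we have $e_{j+1}\le\theta e_j$ on a subspace of codimension at most $m$. Then, for each $J\ge1$, we have $e_J\le\theta^{J/2}e_0$ on a subspace of codimension less than $2m$.
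\end{lemma}

\begin{proof}
Otherwise, diagonalizing $e_J-\theta^{J/2}e_0$, we find a subspace $W$ of dimension $2m$ on which this form is positive definite. Then $e_0,\dots,e_J$ are positive definite on $W$. Computing determinants in a fixed basis of $W$, we get $\det e_J>\theta^{mJ}\det e_0$.

On the other hand, for $j<J$ all the eigenvalues of $e_{j+1}|_W$ relative to $e_j|_W$ are at most $1$. By the min-max principle, at least $m$ of them are at most $\theta$. Thus $\det e_{j+1}\le\theta^m\det e_j$. It follows that $\det e_J\le\theta^{mJ}\det e_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{probe1}]
Let $\theta=2^{-4(N+1)}$. For an integer $p\ge1$, divide $S_j$ into cubes of side $2^j\tau/p$. There are at most $m=(4p)^n$ of them. If $u\in V$ has mean zero on each cube, then \eqref{cacc} and the Poincar\'e inequality give $e_{j+1}(u)\le Cp^{-2}e_j(u)$. Fix $p$ with $Cp^{-2}\le\theta$. The hypothesis of Lemma \ref{det} is then satisfied, with $m$ independent of $K$ and $\tau$.

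Apply that lemma for each $J\in\{1,2,4,8,\dots\}$ such that $2^J\tau\le1$. There are at most $1+\log_2\log_2(1/\tau)$ such values. Let $K$ be the least integer with
\[
K^{n-1}>2m\big(1+\log_2\log_2(1/\tau)\big),
\]
so that $K\le C\mathcal L(\tau)$. The subspaces given by the lemma then have a common element $u\ne0$, which we normalize by $\|\nabla u\|_{L^2(Q_1^+)}=1$.

If $j\ge1$ and $2^j\tau\le1$, one of the chosen $J$ satisfies $j/2<J\le j$. Therefore
\[
e_j(u)\le e_J(u)\le\theta^{j/4}=2^{-(N+1)j}.
\]
The bound $e_j(u)\le2^{-(N+1)j}$ is trivial for $j=0$, and also for $2^j\tau>1$, when $e_j(u)=0$. Summing over the sets $S_j$,
\[
\int_{Q_1^+}\Big(1+\frac{|x|}\tau\Big)^N|\nabla u|^2\le C+C\sum_{j\ge0}2^{Nj}e_j(u)\le C .
\]
Thus $u\circ\Phi_y$ satisfies \eqref{decay}. Moreover, the energy of $u$ outside $Q_R^+$ is at most $C(\tau/R)^N$. For $\tau\le\tau_0$ we may therefore replace $Q_1^+$ by $Q_R^+$ on the left of \eqref{flatdepth}, at the cost of halving the right-hand side. Since $M\ge\mathcal FI$, this yields \eqref{depth}.
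\end{proof}

For the boundary values we need only slow decay, but we also need higher integrability. We use the following theorem of Meyers \cite{Me}. There are $q>2$ and $C$, depending only on $n$ and on the ellipticity constant of a measurable symmetric matrix field $\tilde\sigma$, such that each $H^1$ solution of $\dv(\tilde\sigma\nabla v)=\dv F$ in $Q_{2r}$ satisfies
\begin{equation}\label{meyers}
r^{-n/q}\|\nabla v\|_{L^q(Q_r)}\le C\big(r^{-n/2}\|\nabla v\|_{L^2(Q_{2r})}+\|F\|_{L^\infty(Q_{2r})}\big).
\end{equation}

\begin{lemma}\label{probe0}
For $0<\tau\le1/2$ there is a solution $u_\tau$ of \eqref{flat} with $\|\nabla u_\tau\|_{L^2(Q_1^+)}=1$ such that, whenever $T\ge1$ and $T\tau\le1/2$,
\[
\int_{Q_1^+\setminus Q_{T\tau}}|\nabla u_\tau|^2\le CT^{-\beta},\qquad
\|\nabla u_\tau\|_{L^q(Q^+_{T\tau})}\le C(T\tau)^{n/q}\tau^{-n/2}.
\]
Here $C$, $\beta>0$ and $q>2$ depend only on $n,L,\lambda$.
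\end{lemma}

\begin{proof}
Take a normalized solution from Lemma \ref{bumps} with $K=1$. It vanishes on $\partial S_j\cap\{x_n=0\}$. Hence \eqref{cacc} and the Poincar\'e inequality on $S_j$ give $e_{j+1}\le C(e_j-e_{j+1})$, that is, $e_{j+1}\le\frac C{C+1}e_j$. This proves the first bound.

By \eqref{gbounds}, $|\nabla g|\le C\tau^{-n/2}$. Let $v$ be the odd reflection of $u_\tau-g$ across $\{x_n=0\}$. It solves $\dv(\tilde\sigma\nabla v)=\dv F$ in $Q_1$, where $\tilde\sigma$ is the reflected coefficient and $|F|\le C\tau^{-n/2}$. Also $\|\nabla v\|_{L^2(Q_1)}\le C$. The second bound follows from \eqref{meyers} with $r=T\tau$.
\end{proof}

We turn to coefficients of small oscillation. Here the factor $\mathcal L$ can be avoided, and $M$ may be degenerate.

\begin{theorem}[Coefficients of small oscillation]\label{probe2}
There is $\eta>0$, depending only on $n,L,\lambda,\mathcal E,\mathcal F,N$, such that the following holds if $\osc_G\sigma\le\eta$. For every $y\in\Sigma$ and $0<\tau\le\tau_0$ there is a solution $u\in H^1(G)$ satisfying \eqref{decay} and \eqref{depth} with $\mathcal K\equiv1$.
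\end{theorem}

As in \cite{A2}, we perturb a multipole placed outside $\Omega$. The correction comes from a classical weighted estimate of Kondrat'ev type \cite{Ko}, whose short proof we include.

\begin{lemma}\label{weighted}
Let $N+n$ be odd, and let $X$ be the space of vector fields with finite norm $\|F\|_X=(\int_{\R^n}|x|^N|F|^2)^{1/2}$. Let $\sigma^0$ be a constant conductivity. There is a linear map $F\mapsto w_F$ from $X$ to $H^1_{loc}(\R^n\setminus\{0\})$ such that
\[
\dv(\sigma^0\nabla w_F)=\dv F\quad\text{in }\R^n\setminus\{0\},\qquad \|\nabla w_F\|_X\le C\|F\|_X .
\]
\end{lemma}

\begin{proof}
After a linear change of variables we may assume $\sigma^0=I$. Write $x=e^t\vartheta$ with $(t,\vartheta)\in Z=\R\times\mathbb S^{n-1}$. The number $\beta=(N+n-2)/2$ is positive and is not an integer. Set
\[
w=e^{-\beta t}W,\qquad F=e^{-(\beta+1)t}\tilde F,
\]
so that $\|\tilde F\|_{L^2(Z)}=\|F\|_X$. With test functions written as $e^{(\beta-n+2)t}\Psi$, the equation becomes
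\begin{multline*}
\int_Z(\partial_t-\beta)W\,(\partial_t+\beta-n+2)\Psi+\nabla_\vartheta W\cdot\nabla_\vartheta\Psi\\
=\int_Z\tilde F\cdot\big(\vartheta\,(\partial_t+\beta-n+2)\Psi+\nabla_\vartheta\Psi\big).
\end{multline*}
The right-hand side is a functional on $H^1(Z)$ of norm at most $C\|F\|_X$. Take the Fourier transform in $t$ and expand in spherical harmonics. At frequency $\xi$ and degree $l$, the operator on the left is multiplication by
\[
(l+\beta-i\xi)(l+n-2-\beta+i\xi).
\]
By the choice of $\beta$, this has modulus at least $c(1+l^2+\xi^2)$. Hence there is a unique solution $W\in H^1(Z)$, and $\|\nabla w\|_X\le C\|W\|_{H^1(Z)}\le C\|F\|_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{probe2}]
Increasing $N$ by one if necessary, we assume that $N+n$ is odd. Let $\mathbf e_n=(0,\dots,0,1)$ and $\tau\le R$. Move the origin to $y-\tau\mathbf e_n$ and dilate by $1/\tau$, keeping the names $\sigma$ and $M$. The point $y$ becomes $\mathbf e_n$, and $G$ becomes a bounded set $\tilde G\subset\{|x|\ge(1+L)^{-1}\}$. In particular $1+|x-\mathbf e_n|\le C|x|$ on $\tilde G$. The ball $B^*$ of centre $2\mathbf e_n$ and radius $1/(2+2L)$ lies in $\tilde G$, and it corresponds to points with $z\ge\tau/2$. It is therefore enough to find a solution $u$ in $\tilde G$ with
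\begin{equation}\label{goal}
\int_{\tilde G}|x|^N|\nabla u|^2\le C,\qquad \int_{B^*}M\nabla u\cdot\nabla u\ge c,
\end{equation}
and to multiply it by $\tau^{1-n/2}$ on returning to the original variables.

Let $\sigma^0$ be the mean of $\sigma$ on $\tilde G$, and put $\sigma=\sigma^0$ outside $\tilde G$. Let $v_0(x)=((\sigma^0)^{-1}x\cdot x)^{1-n/2}$ if $n\ge3$, and $v_0(x)=\log((\sigma^0)^{-1}x\cdot x)$ if $n=2$. The derivatives $v_\gamma=\partial^\gamma v_0$ of order $|\gamma|=N$ solve $\dv(\sigma^0\nabla v_\gamma)=0$ away from $0$, and $|\nabla v_\gamma|\le C|x|^{1-n-N}$. Thus $\|\mathbf 1_{\tilde G}\nabla v_\gamma\|_X\le C$.

We claim that at each $x\ne0$ the vectors $\nabla v_\gamma(x)$, $|\gamma|=N$, span $\R^n$. Suppose that $\xi$ is orthogonal to all of them. Then all the derivatives of order $N$ of $\xi\cdot\nabla v_0$ vanish at $x$. This function and its derivatives are homogeneous of negative degree, so by Euler's identity the derivatives of lower order vanish at $x$ as well. In particular $D^2v_0(x)\xi=0$. But $D^2v_0(x)$ is congruent to a nonzero multiple of $I-n\,\vartheta\otimes\vartheta$ for some unit vector $\vartheta$, and so it is invertible. Hence $\xi=0$, which proves the claim.

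By compactness in $x$, $\xi$ and $\sigma^0$, we get $\sum_{|\gamma|=N}(\xi\cdot\nabla v_\gamma)^2\ge c|\xi|^2$ on $B^*$. Diagonalizing $M(x)$ and using \eqref{M}, we obtain $\sum_{|\gamma|=N}M\nabla v_\gamma\cdot\nabla v_\gamma\ge c\mathcal F$ there. So one of these functions, say $v$, satisfies $\int_{B^*}M\nabla v\cdot\nabla v\ge c$.

By Lemma \ref{weighted}, for small $\eta$ the map
\[
F\longmapsto(\sigma^0-\sigma)(\nabla v+\nabla w_F)
\]
is a contraction of $X$, and its fixed point $F$ satisfies $\|\nabla w_F\|_X\le C\eta$. The function $u=v+w_F$ then solves $\dv(\sigma\nabla u)=\dv(\sigma^0\nabla u)-\dv F=0$ away from $0$. It satisfies the first inequality in \eqref{goal}. The second holds after a further reduction of $\eta$, because $\int_{B^*}M\nabla w_F\cdot\nabla w_F\le C\eta^2$.
\end{proof}

\section{Proofs of the main theorems.}\label{proofs}

We keep the notation of section \ref{solutions}. Unless otherwise stated, constants may now depend on $n,L,\lambda,\mathcal E,\mathcal F,k,\alpha,\rho$.

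\subsection{The D-N map.}

We first need to pass from solutions in $G$ to solutions in $\Omega$. Take $\chi_0\in C_c^\infty(Q_{2R})$ with $0\le\chi_0\le1$, $\chi_0=1$ on $Q_R$ and $|\nabla\chi_0|\le C/R$. For $\phi\in H^1(G)$, let $\bar\phi$ be the mean of its trace over $\partial S\cap\partial\Omega$ with respect to $dx'$. Define $\Pi\phi\in H^1(\Omega)$ by
\[
\Pi\phi=(\chi_0\circ\Phi)(\phi-\bar\phi)\quad\text{in }G,\qquad \Pi\phi=0\quad\text{in }\Omega\setminus G .
\]
The set $\Phi(S)$ is a dilate of a fixed connected Lipschitz domain. Hence $\|\phi-\bar\phi\|_{L^2(S)}\le CR\|\nabla\phi\|_{L^2(S)}$, and
\begin{equation}\label{Pi1}
\nabla\Pi\phi=\nabla\phi\ \text{ in }G',\qquad \|\nabla\Pi\phi\|_{L^2(S)}\le C\|\nabla\phi\|_{L^2(S)} .
\end{equation}
Since $\Pi\phi$ vanishes on $\partial G\cap\{z=2R\}$, integration along vertical segments gives
\begin{equation}\label{Pi2}
\|\Pi\phi\|_{H^1(\Omega)}\le C\|\nabla\phi\|_{L^2(G)} .
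\end{equation}
These constants depend only on $n$ and $L$. Finally,
\begin{equation}\label{Pi3}
\phi=0\ \text{ on }\partial G\cap\partial\Omega\quad\Longrightarrow\quad\Pi\phi\in H_0^1(G).
\end{equation}

The next lemma is a localized form of the well-known energy inequalities; compare \cite{KV,KSS,Ik,HU}.

\begin{lemma}\label{energy}
Let $\sigma_1,\sigma_2$ be conductivities in $\Omega$, and let $\eps=\|\Lambda^\Gamma_{\sigma_1}-\Lambda^\Gamma_{\sigma_2}\|_*$. If $u\in H^1(G)$ solves $\dv(\sigma_1\nabla u)=0$ in $G$, then
\[
\int_G(\sigma_1-\sigma_2)\nabla u\cdot\nabla u\le C\eps\|\nabla u\|^2_{L^2(G)}+C\|\sigma_1-\sigma_2\|_{L^\infty(\Omega)}\|\nabla u\|_{L^2(G)}\|\nabla u\|_{L^2(S)},
\]
where $C$ depends only on $n,L,\lambda$.
\end{lemma}

\begin{proof}
The trace $g$ of $\Pi u$ belongs to $H^{1/2}_{co}(\Gamma)$, and $\|g\|\le C\|\nabla u\|_{L^2(G)}$ by \eqref{Pi2}. Let $U$ solve $\dv(\sigma_1\nabla U)=0$ in $\Omega$ with trace $g$, and put $w=U-\Pi u\in H_0^1(\Omega)$. Then
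\begin{equation}\label{key}
\int_\Omega\sigma_1\nabla U\cdot\nabla w=\int_G\sigma_1\nabla u\cdot\nabla\Pi w,
\end{equation}
because both sides vanish, the right one by \eqref{Pi3}. Subtract $\int_G\sigma_1\nabla\Pi u\cdot\nabla w$ from both sides. By \eqref{Pi1} the integrals over $G'$ on the right cancel, and we are left with
\[
\int_\Omega\sigma_1\nabla w\cdot\nabla w=\int_S\big(\sigma_1\nabla u\cdot\nabla\Pi w-\sigma_1\nabla\Pi u\cdot\nabla w\big)\le C\|\nabla u\|_{L^2(S)}\|\nabla w\|_{L^2(\Omega)} .
\]
Using \eqref{Pi1} once more, we obtain
\begin{equation}\label{close}
\|\nabla U-\mathbf 1_G\nabla u\|_{L^2(\Omega)}\le C\|\nabla u\|_{L^2(S)} .
\end{equation}
By the Dirichlet principle, $\langle\Lambda^\Gamma_{\sigma_2}g,g\rangle\le\int_\Omega\sigma_2\nabla U\cdot\nabla U$. Therefore
\begin{equation}\label{mono}
\int_\Omega(\sigma_1-\sigma_2)\nabla U\cdot\nabla U\le\langle(\Lambda^\Gamma_{\sigma_1}-\Lambda^\Gamma_{\sigma_2})g,g\rangle\le C\eps\|\nabla u\|^2_{L^2(G)} .
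\end{equation}
The lemma follows from \eqref{close} and \eqref{mono}.
\end{proof}

For $A\in\mathcal M$ and admissible $a,b$ we can write
\begin{equation}\label{factor}
\sigma_a-\sigma_b=hM,\qquad h=a-b .
\end{equation}
Here $M(x)$ is the mean of $D_tA(x,\cdot)$ between $a(x)$ and $b(x)$, or over $[\lambda^{-1},\lambda]$ if $a(x)=b(x)$. It satisfies \eqref{M}, and $M\ge\mathcal FI$ if $A\in\mathcal M^+$.

\begin{proof}[Proof of Theorem \ref{lip}]
In this proof the constants depend only on $n,L,\lambda$. Choose $\rho$ with $x^0\in\Gamma_\rho$. Exchanging $a$ and $b$ if necessary, assume $\ell\ge0$. Let $u_\tau$ be given by Lemma \ref{probe0} for $\sigma=\sigma_a$ and $y=0$, and let $u=u_\tau\circ\Phi$. Take $T$ large and $\tau\le R/T$, and put $G_*=\Phi^{-1}(Q_{T\tau}^+)\subset G'$. Then
\[
\int_G|\nabla u|^2\le C,\qquad \int_{G_*}|\nabla u|^2\ge c,\qquad \int_{G\setminus G_*}|\nabla u|^2\le CT^{-\beta}.
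\]
Since $|\sigma_a-\sigma_b|\le\lambda$, Lemma \ref{energy} and \eqref{factor} give
\[
c\,\mathcal F\ell\le\ell\int_{G_*}M\nabla u\cdot\nabla u\le C\eps+CT^{-\beta/2}+\mathcal E\int_{G_*}|h-\ell|\,|\nabla u|^2 .
\]
By H\"older's inequality and Lemma \ref{probe0}, the last integral is at most
\[
CT^n\Big((T\tau)^{-n}\int_{G_*}|h-\ell|^{\frac q{q-2}}\Big)^{\frac{q-2}q}.
\]
For fixed $T$ this tends to $0$ with $\tau$, by \eqref{aplim} and the boundedness of $h$. Letting $\tau\to0$ and then $T\to\infty$, we get $\mathcal F\ell\le C\eps$.

If $a-b\in BV(\Omega)$, then \eqref{aplim} holds at almost every point of $\partial\Omega$, with $\ell$ the value of the trace \cite[Section 5.3]{EG}. This gives the last assertion.
\end{proof}

We treat Theorems \ref{sharp} and \ref{rough} together. Take $N=2k+2$, and let $\eta$ be as in Theorem \ref{probe2}. In the next two statements, $\sigma_1,\sigma_2$ are conductivities in $\Omega$, $\eps$ is as in Lemma \ref{energy}, and
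\[
\sigma_1-\sigma_2=hM\quad\text{in }G,\qquad \|\sigma_1-\sigma_2\|_{L^\infty(\Omega)}\le\mathcal EE,
\]
where $h$ is a scalar function and $M$ satisfies \eqref{M}. We assume one of the following:

\smallskip
\noindent(I) $M\ge\mathcal FI$, and then we put $\mathcal K=\mathcal L$;

\noindent(II) $\osc_G\sigma_1\le\eta$ and $\osc_G\sigma_2\le\eta$, and then we put $\mathcal K\equiv1$.

\smallskip
\noindent In both cases $\mathcal K\ge1$ is nonincreasing, $\mathcal K(r^2)\le2\mathcal K(r)$, and $\mathcal K(r)$ grows more slowly than any power of $1/r$ as $r\to0$.

\begin{lemma}\label{measures}
For every $y\in\Sigma$, every $0<\tau\le\tau_0$ and each choice of the sign $\pm$, there is a nonnegative absolutely continuous measure $\mu$ on $G$ such that
\begin{align}
\int|x-y|^p\,d\mu&\le C\tau^p,&&0\le p\le k+1,\label{mu1}\\
\int z^j\,d\mu&\ge c\,\big(\tau/\mathcal K(\tau)\big)^j,&&j=0,\dots,k,\label{mu2}\\
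\pm\int h\,d\mu&\le C(\eps+E\tau^{k+1}).\label{mu3}
\end{align}
\end{lemma}

\begin{proof}
Take $\sigma=\sigma_1$ for the sign $+$ and $\sigma=\sigma_2$ for the sign $-$. Let $u$ be given by Theorem \ref{probe1} in case (I) and by Theorem \ref{probe2} in case (II). Put $d\mu=M\nabla u\cdot\nabla u\,dx$. Then \eqref{mu1} follows from \eqref{decay}, and \eqref{mu2} from \eqref{depth}.

On $S$ we have $|x-y|\ge R/(2+2L)$. So \eqref{decay} gives $\|\nabla u\|_{L^2(S)}\le C\tau^{k+1}$, as well as $\|\nabla u\|_{L^2(G)}\le C$. Now \eqref{mu3} follows from Lemma \ref{energy}, with the two conductivities exchanged for the sign $-$.
\end{proof}

\begin{proposition}[A linear estimate at every scale]\label{scale}
Suppose that $|h(x)-P(x)|\le E|x|^s$ a.e.\ in $G$, for a polynomial $P$ of degree at most $k$. There is a constant $r_1>0$ such that
\begin{equation}\label{scaleest}
\sum_{j=0}^kr^j|D^jP(0)|\le C\,\mathcal K(r)^\kappa\,(\eps+Er^s)\qquad\text{for }0<r\le r_1 .
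\end{equation}
\end{proposition}

\begin{proof}
Let $0<r\le\min\{\tau_0,R/4\}$. Denote the left-hand side of \eqref{scaleest} by $\Theta$. We may assume $\Theta>0$.

\emph{Step 1. Normalization.} Put
\[
\tilde P(x)=\frac{P(rx)}\Theta,\qquad \tilde f(x')=\frac{f(rx')}r,\qquad \tilde z(x)=x_n-\tilde f(x')=\frac{z(rx)}r .
\]
Then $\sum_j|D^j\tilde P(0)|=1$, and $\tilde f$ is $L$-Lipschitz with $\tilde f(0)=0$. Expanding in $x_n$,
\[
\tilde P(x)=\sum_{j=0}^kc_j(x')\,\tilde z(x)^j,\qquad c_j(x')=\frac1{j!}\,(\partial_n^j\tilde P)(x',\tilde f(x')).
\]
On $\{|x'|\le2\}$ the functions $c_j$ and their Lipschitz constants are bounded by $C$. Define
\[
m_j=\max_{|x'|\le2^{-j}}|c_j(x')|,\qquad \gamma_0=r+\frac{\eps+Er^s}\Theta,\qquad \gamma_{j+1}=\gamma_j+m_j .
\]
On the ball of centre $\mathbf e_n/2$ and radius $2^{-k-1}/(1+L)$ we have $|x'|\le2^{-k}$ and $0<\tilde z<1$. Hence $|\tilde P|\le\sum_jm_j$ there. Since all norms on the polynomials of degree at most $k$ are equivalent,
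\begin{equation}\label{top}
\gamma_{k+1}\ge c .
\end{equation}
Our aim is to deduce that
\begin{equation}\label{bottom}
\gamma_0\ge c\,\mathcal K(r)^{-\kappa}.
\end{equation}
For this we may assume $\gamma_0\le1$, so that $\gamma_j\le C$ for all $j$.

\emph{Step 2. Estimate of one coefficient.} Fix $j\le k$. Choose $\xi'$ with $|\xi'|\le2^{-j}$, and a sign, such that $\pm c_j(\xi')=m_j$. Let $\xi=(\xi',\tilde f(\xi'))$. We claim that, wherever $\tilde z(x)>0$,
\begin{equation}\label{pointwise}
m_j\tilde z(x)^j\le\pm\tilde P(x)+C\sum_{i<j}m_i+C|x-\xi|^{j+1}+C|x-\xi|^{k+1}.
\end{equation}
Note that $\tilde z(x)\le(1+L)|x-\xi|$. Suppose first that $|x-\xi|\le2^{-j}$. Then $|x'|\le2^{1-j}$, so $|c_i(x')|\tilde z^i\le Cm_i$ for $i<j$. Moreover, $|c_j(x')-c_j(\xi')|\tilde z^j$ and the terms $|c_i(x')|\tilde z^i$ with $i>j$ are bounded by $C|x-\xi|^{j+1}$. This gives \eqref{pointwise}. If instead $|x-\xi|>2^{-j}$, then $|\tilde P(x)|+m_j\tilde z^j\le C(1+|x-\xi|)^k\le C|x-\xi|^{k+1}$, and \eqref{pointwise} holds again.

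Let $r\le\delta\le1$. Take the measure $\mu$ of Lemma \ref{measures} for $y=r\xi\in\Sigma$, $\tau=\delta r$ and the chosen sign. Since $|x|\le|x-y|+(1+L)r$ and $s\le k+1$, inequalities \eqref{mu1} and \eqref{mu3} give
\[
\pm\int\tilde P(x/r)\,d\mu\le\frac1\Theta\Big(\pm\int h\,d\mu+E\int|x|^s\,d\mu\Big)\le C\gamma_0 .
\]
Now evaluate \eqref{pointwise} at $x/r$ and integrate with respect to $\mu$. Using \eqref{mu1}, \eqref{mu2} and $\mathcal K(\delta r)\le\mathcal K(r^2)\le2\mathcal K(r)$, we find
\begin{equation}\label{onecoef}
m_j\delta^j\le C\,\mathcal K(r)^j\,(\gamma_j+\delta^{j+1}),\qquad r\le\delta\le1 .
\end{equation}

\emph{Step 3. Iteration.} If $\gamma_j\le1$, we may take $\delta=\gamma_j^{1/(j+1)}$ in \eqref{onecoef}, because $\gamma_j\ge r$. This gives
\[
\gamma_{j+1}\le C\,\mathcal K(r)^j\,\gamma_j^{1/(j+1)} .
\]
If $\gamma_j>1$, the same inequality follows from $\gamma_{j+1}\le C$. Raising it to the power $(j+1)!$, we get
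\[
\gamma_{j+1}^{(j+1)!}\le C\,\mathcal K(r)^{j\,(j+1)!}\,\gamma_j^{\,j!},\qquad j=0,\dots,k .
\]
As $\sum_{j\le k}j\,(j+1)!\le\kappa$, it follows that $\gamma_{k+1}^{(k+1)!}\le C\mathcal K(r)^\kappa\gamma_0$. Together with \eqref{top}, this proves \eqref{bottom}.

Finally, $r\mathcal K(r)^\kappa\to0$ as $r\to0$. So for $r\le r_1$ the term $r$ in $\gamma_0$ is at most half the right-hand side of \eqref{bottom}, and \eqref{scaleest} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sharp} and \ref{rough}]
By \eqref{factor}, Proposition \ref{scale} applies with $\sigma_1=\sigma_a$ and $\sigma_2=\sigma_b$. We are in case (II) for Theorem \ref{sharp} and in case (I) for Theorem \ref{rough}. Thus
\[
|D^j(a-b)(x^0)|\le C\,\mathcal K(r)^\kappa\,(\eps r^{-j}+Er^{s-j}),\qquad 0<r\le r_1 .
\]
If $\eps=0$, let $r\to0$ and recall that $s>j$. If $0<\eps\le E$, take $r=r_1(\eps/E)^{1/s}$ and observe that $\mathcal K(r)\le C\mathcal K(\eps/E)$. If $\eps>E$, use instead the bound $|P|\le2E$ in $G$. It implies $|D^jP(0)|\le CE\le CE^{j/s}\eps^{1-j/s}$.
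\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
Let $x^0\in\Gamma_\rho$. We work with a radius $\rho'\le\rho/4$ such that $\omega(2\rho')\le\eta$. Under the hypothesis of (i), Taylor's formula gives $a-b\in\mathcal T^s(x^0,\rho',C(E+\lambda))$, and Theorem \ref{sharp} applies.

For (ii) we use a different factorization. By \eqref{factor}, $\sigma_a-\sigma_b$ is positive or negative semidefinite at almost every point. Put $h=\tr(\sigma_a-\sigma_b)$. Let $M=(\sigma_a-\sigma_b)/h$ where $h\ne0$, and $M=I/n$ elsewhere. Then $\sigma_a-\sigma_b=hM$, and \eqref{M} holds with $\mathcal E=\mathcal F=1$. Choose $\eta$ and $\rho'$ accordingly, and allow the constants to depend on $E$ and $\omega$. Case (II) of Proposition \ref{scale}, applied to the Taylor polynomial of $h$, gives
\[
|\sigma_a-\sigma_b|\le|h|\le C(\eps+r^s)\qquad\text{in }\Omega\cap B_r,\quad 0<r\le r_1 .
\]
The Taylor polynomial of degree $k$ of $\sigma_a-\sigma_b$ at $0$ then obeys the same bound, with a larger $C$. The set $\Omega\cap B_r$ contains the ball of centre $r\mathbf e_n/2$ and radius $r/(2+2L)$. By scaling and equivalence of norms, $r^j|D^j(\sigma_a-\sigma_b)(0)|\le C(\eps+r^s)$. Take $r=r_1\eps^{1/s}$ if $0<\eps\le1$, and let $r\to0$ if $\eps=0$. If $\eps>1$, the a priori bound suffices.
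\end{proof}

\begin{remark}
The proof of (ii) uses $A$ only to know that $\sigma_a-\sigma_b$ is semidefinite. So (ii) holds for any two conductivities with the stated regularity whose difference is semidefinite at each point of $\Omega\cap U_\rho$. The sign may vary from point to point.
\end{remark}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $u_i$ solve \eqref{eq} for $\sigma_i$, with trace $g_i\in H^{1/2}_{co}(\Gamma)$. Alessandrini's identity \cite{A2} reads
\[
\langle(\Lambda^\Gamma_{\sigma_1}-\Lambda^\Gamma_{\sigma_2})g_1,g_2\rangle=\int_\Omega(\sigma_1-\sigma_2)\nabla u_1\cdot\nabla u_2 .
\]
Since $\|\nabla u_i\|_{L^2(\Omega)}\le\lambda\|g_i\|$, it implies
\begin{equation}\label{forward}
\eps(a,b)\le C\|a-b\|_{L^\infty(\Omega)} .
\end{equation}
Take $\varphi\in C_c^\infty(\R^n)$ equal to $e^{x_1}$ near $0$, and set
\[
a_\tau(x)=1+c_0\,\tau^s\varphi\Big(\frac{x-x^0}\tau\Big).
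\]
For a small $c_0>0$, independent of $\tau$, these functions are admissible and satisfy the required a priori bounds. We have $|D^j(a_\tau-b)(x^0)|=c_0\tau^{s-j}|D^j\varphi(0)|$ with $D^j\varphi(0)\ne0$, and $\eps(a_\tau,b)\le C\tau^s$ by \eqref{forward}. For the last assertion take $A(x,t)=tI$. Then $\sigma_{a_\tau}-\sigma_b=(a_\tau-b)I$, and the hypotheses of Theorem \ref{sharp} and Corollary \ref{uniform} hold uniformly for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Choose $\rho$ so small that $x^0\in\Gamma_\rho$ and $h=a-b$ extends to a function in $C^k(\overline B_\rho)$. We show by induction on $j\le k$ that $\partial_n^jh=0$ on $\Sigma$.

Suppose that this holds for all orders below $j$, and that $\pm\partial_n^jh(y)>0$ at some $y\in\Sigma$. By Taylor's formula in $x_n$, there is $c'>0$ with $\pm h\ge c'z^j$ in $G$ near $y$. Since $h$ and $z$ are bounded in $G$, there is $C'$ such that
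\[
\pm h\ge c'z^j-C'|x-y|^{k+1}\qquad\text{in }G .
\]
Integrate against the measure of Lemma \ref{measures}, in case (I). As $\eps=0$, we get $(\tau/\mathcal L(\tau))^j\le C''\tau^{k+1}$ for all small $\tau$, which is impossible.

Thus $\partial_n^jh=0$ on $\Sigma$ for all $j\le k$. Taylor's formula in $x_n$ now gives $h(x)=o(|x|^k)$ as $x\to0$ in $G$. Since $G$ contains a truncated open cone with vertex $0$, the Taylor polynomial of degree $k$ of $h$ at $0$ vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interior}]
Fix $\rho$ and $x^0\in\Gamma_\rho$. If $\eps=0$, then by Theorem \ref{uniq} the analytic function $a-b$ vanishes to infinite order at $x^0$. Hence it vanishes identically.

The elements of $\mathcal W$ whose derivatives up to order $k$ vanish at $x^0$ form a decreasing sequence of subspaces with trivial intersection. One of these subspaces is therefore trivial. Fix the corresponding $k$, and let $s=k+1$. Let $h=a-b\in\mathcal W$ be nonzero. By equivalence of norms on $\mathcal W$, we have $h\in\mathcal T^s(x^0,\rho,E)$ with $E=C\|h\|_{L^\infty(\Omega)}$, and $E\le C\sum_{j\le k}|D^jh(x^0)|$. Theorem \ref{rough} gives
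\[
1\le C\sum_{j=0}^k(\eps/E)^{1-j/s}\,\mathcal L(\eps/E)^\kappa .
\]
The right-hand side tends to $0$ with $\eps/E$. Hence $\eps\ge cE$.
\end{proof}

\subsection{The N-D map.}

\begin{proof}[Proof of Theorem \ref{ND}]
The definition of $\eps$ entered the preceding proofs only through Lemma \ref{energy} and inequality \eqref{forward}. We check both for $\eps=\|\mathcal N^\Gamma_{\sigma_1}-\mathcal N^\Gamma_{\sigma_2}\|_{**}$.

Let $u$ be as in Lemma \ref{energy}, and consider the functional
\[
\phi\longmapsto\int_G\sigma_1\nabla u\cdot\nabla\Pi\phi,\qquad \phi\in H^1(\Omega).
\]
By \eqref{Pi2} its norm is at most $C\|\nabla u\|_{L^2(G)}$. It vanishes on constants. By \eqref{Pi3} it also vanishes whenever $\phi=0$ on $\partial G\cap\partial\Omega$. It therefore defines an element $\psi\in{}_0H^{-1/2}(\Gamma)$ with $\|\psi\|\le C\|\nabla u\|_{L^2(G)}$.

Let $U$ solve \eqref{neumann} for $\sigma_1$ and this $\psi$, and put $w=U-\Pi u$. Then \eqref{key} holds by the definition of $\psi$, and \eqref{close} follows from it as before. The variational principle for the Neumann problem gives
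\[
\langle\mathcal N^\Gamma_{\sigma_2}\psi,\psi\rangle\ge2\langle\psi,U|_{\partial\Omega}\rangle-\int_\Omega\sigma_2\nabla U\cdot\nabla U .
\]
Moreover $\langle\psi,U|_{\partial\Omega}\rangle=\langle\mathcal N^\Gamma_{\sigma_1}\psi,\psi\rangle=\int_\Omega\sigma_1\nabla U\cdot\nabla U$. Hence
\[
\int_\Omega(\sigma_1-\sigma_2)\nabla U\cdot\nabla U\le\langle(\mathcal N^\Gamma_{\sigma_2}-\mathcal N^\Gamma_{\sigma_1})\psi,\psi\rangle\le C\eps\|\nabla u\|^2_{L^2(G)} .
\]
This takes the place of \eqref{mono} and proves Lemma \ref{energy} for the N-D map, again with $C$ depending only on $n,L,\lambda$.

Finally, if $u_i$ solves \eqref{neumann} for $\sigma_i$ and $\psi_i$, then
\[
\langle(\mathcal N^\Gamma_{\sigma_2}-\mathcal N^\Gamma_{\sigma_1})\psi_1,\psi_2\rangle=\int_\Omega(\sigma_1-\sigma_2)\nabla u_1\cdot\nabla u_2 .
\]
Also $\|\nabla u_i\|_{L^2(\Omega)}\le C\|\psi_i\|$, with $C$ depending on $\Omega$ and $\lambda$. This yields \eqref{forward} with a constant which also depends on $\Omega$, and that is enough for Theorem \ref{optimal}.
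\end{proof}

\begin{thebibliography}{CHR}
\footnotesize

\bibitem[A1]{A1} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem[A2]{A2} G. Alessandrini, Singular solutions of elliptic equations and the determination of conductivity by boundary measurements, \emph{J. Differential Equations} 84 (1990), 252--272.

\bibitem[AG1]{AG1} G. Alessandrini and R. Gaburro, Determining conductivity with special anisotropy by boundary measurements, \emph{SIAM J. Math. Anal.} 33 (2001), 153--171.

\bibitem[AG2]{AG2} G. Alessandrini and R. Gaburro, The local Calder\'on problem and the determination at the boundary of the conductivity, \emph{Comm. Partial Differential Equations} 34 (2009), 918--936; arXiv:0807.0848.

\bibitem[AGS]{AGS} G. Alessandrini, R. Gaburro and E. Sincich, Determining an anisotropic conductivity by boundary measurements: stability at the boundary, \emph{J. Differential Equations} 382 (2024), 115--140.

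\bibitem[B]{B} R. M. Brown, Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result, \emph{J. Inverse Ill-Posed Probl.} 9 (2001), 567--574.

\bibitem[C]{C} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem[CZ]{CZ} A. P. Calder\'on and A. Zygmund, Local properties of solutions of elliptic partial differential equations, \emph{Studia Math.} 20 (1961), 171--225.

\bibitem[Ch]{Ch} M. Choulli, Comments on the determination of the conductivity at the boundary from the Dirichlet-to-Neumann map, arXiv:2107.03061.

\bibitem[CHR]{CHR} G. Claret, M. Hinz and A. Rozanova-Pierrat, Poincar\'e-Steklov operator and Calder\'on's problem on extension domains, arXiv:2505.03277.

\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, Harmonic functions on manifolds, \emph{Ann. of Math.} 146 (1997), 725--747.

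\bibitem[CG1]{CG1} J. Crosse and R. Gaburro, The local Calder\'on problem and the determination at the boundary of a complex anisotropic admittivity, arXiv:2604.26458.

\bibitem[CG2]{CG2} J. Crosse and R. Gaburro, Stable boundary determination of a complex anisotropic admittivity and its derivatives from a local Neumann-to-Dirichlet map, arXiv:2608.18674.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem[Ge]{Ge} B. Gebauer, Localized potentials in electrical impedance tomography, \emph{Inverse Probl. Imaging} 2 (2008), 251--269.

\bibitem[HU]{HU} B. Harrach and M. Ullrich, Monotonicity-based shape reconstruction in electrical impedance tomography, \emph{SIAM J. Math. Anal.} 45 (2013), 3382--3403.

\bibitem[Ik]{Ik} M. Ikehata, Size estimation of inclusion, \emph{J. Inverse Ill-Posed Probl.} 6 (1998), 127--140.

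\bibitem[KSS]{KSS} H. Kang, J. K. Seo and D. Sheen, The inverse conductivity problem with one measurement: stability and estimation of size, \emph{SIAM J. Math. Anal.} 28 (1997), 1389--1405.

\bibitem[KY]{KY} H. Kang and K. Yun, Boundary determination of conductivities and Riemannian metrics via local Dirichlet-to-Neumann operator, \emph{SIAM J. Math. Anal.} 34 (2002), 719--735.

\bibitem[Kl]{Kl} B. Kleiner, A new proof of Gromov's theorem on groups of polynomial growth, \emph{J. Amer. Math. Soc.} 23 (2010), 815--829.

\bibitem[KV]{KV} R. Kohn and M. Vogelius, Determining conductivity by boundary measurements, \emph{Comm. Pure Appl. Math.} 37 (1984), 289--298.

\bibitem[Ko]{Ko} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 209--292.

\bibitem[LU]{LU} J. M. Lee and G. Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, \emph{Comm. Pure Appl. Math.} 42 (1989), 1097--1112.

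\bibitem[Li]{Li} P. Li, Harmonic sections of polynomial growth, \emph{Math. Res. Lett.} 4 (1997), 35--44.

\bibitem[Ma]{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem[Me]{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem[Mi]{Mi} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, \emph{Arch. Rational Mech. Anal.} 54 (1974), 105--117.

\bibitem[NT]{NT} G. Nakamura and K. Tanuma, Local determination of conductivity at the boundary from the Dirichlet-to-Neumann map, \emph{Inverse Problems} 17 (2001), 405--419.

\bibitem[O1]{O1} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, September 2026, \texttt{github.com/openai/math}.

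\bibitem[O2]{O2} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SU]{SU} J. Sylvester and G. Uhlmann, Inverse boundary value problems at the boundary---continuous dependence, \emph{Comm. Pure Appl. Math.} 41 (1988), 197--219.

\end{thebibliography}
\end{document}
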